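# Permutation entropy under observational noise: a two-length scaling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-length permutation entropy $H_p(w,L)$ of Watt and Politi is determined asymptotically for rapidly mixing signals observed through noise of amplitude $\sigma$. For long windows and weak noise, $H_p(w,L)/L$ is the sum of the Kolmogorov–Sinai entropy and a noise term. This term is a function of $w\sigma$ and $L/w$, and it depends on the dynamics only through the density of the observable. It vanishes if and only if $w\sigma\to0$. Whenever noise matters, the two-length increment is strictly less biased than the standard one. The results hold in any dimension and cover Hénon attractors at Benedicks–Carleson parameters.

## 1. Introduction

Ordinal patterns [1] turn a time series into symbols without any knowledge of the underlying model. Their entropy grows at the Kolmogorov–Sinai rate $h_{KS}$ for piecewise monotone interval maps [2], and $h_{KS}$ can be recovered from ordinal partitions much more generally [3,4]. Some regularity is needed, since the permutation entropy of a continuous map can be infinite while $h_{KS}=0$ [5].

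In practice the convergence is slow [6]. Watt and Politi [7] therefore separated the length $w$ of the encoding window from the length $L$ of the encoded trajectory (see also the conditional entropy of Ref. [8]). They found numerically, for noiseless Hénon-type maps, that the resulting increments approach $h_{KS}$ faster than the standard ones. They closed by asking whether the effect of noise can be quantified well enough to separate deterministic from stochastic contributions.

A crossover to a noise-dominated regime is familiar for the $\varepsilon$-entropy [9], and it has been observed numerically for ordinal patterns [10]. The closest study is that of Ricci and Politi [11], who examined numerically how weak noise raises the standard permutation entropy as a function of amplitude and window length. Other work modifies the entropy so that its rate stays finite [12], or compares pattern distributions by majorization [13]. We know of no theorem that describes the crossover.

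Here we answer the question of Ref. [7] for independent additive noise. We prove a single asymptotic formula, valid for all ratios $L/w$ and all values of $w\sigma$. It gives the convergence to $h_{KS}$, the threshold at which convergence fails, and the bias beyond the threshold. We also prove that the two-length method has a strict advantage on noisy data.

Section 2 sets up the formalism and Section 3 states the results. Sections 4 and 5 compute the deterministic and the stochastic contribution, and Section 6 combines them. Section 7 verifies the hypotheses for the Hénon map and other models. Open problems are listed in Section 8.

## 2. Formalism

Logarithms are natural. We write $H$ for Shannon entropy, $H_2$ for the binary entropy function, $\mathfrak h$ for differential entropy and $I$ for mutual information.

The signal $X=(X_n)_{n\in\mathbb Z}$ is a bounded stationary sequence, and $h_{KS}$ is the entropy of the shift acting on it. We observe
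$$Y_n=X_n+\sigma\xi_n .$$
The $\xi_n$ are i.i.d. and independent of $X$. They have a finite fourth moment and a density $g$ of bounded variation. Gaussian and uniform noise are both allowed.

Following Ref. [7], the first $w$ values are encoded by their ordinal pattern, and each later value up to $Y_L$ by its rank among the last $w$. This is equivalent to the list $\Pi=\Pi(Y)$ of the signs of $Y_n-Y_m$ for $1\le m<n\le L$, $n-m<w$. Set $H_p(w,L)=H(\Pi)$. The standard permutation entropy is $H_p(L,L)$. The two increments to be compared are
$$\Delta H_p(w,L)=H_p(w,L)-H_p(w,L-1),\qquad \delta H_p(L)=H_p(L,L)-H_p(L-1,L-1).$$
Since $H_p(w,L)$ is a block entropy of the stationary sequence of overlapping $w$-patterns, and since it increases with $w$,
$$\delta H_p(w+1)\ge\Delta H_p(w,w+1)\ge\Delta H_p(w,w+2)\ge\cdots\ \downarrow\ h_p(w):=\lim_{L\to\infty}\frac{H_p(w,L)}{L}.\tag{1}$$

We make three assumptions on the signal.

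**(A1)** $X_0$ has a density $\rho\in L^{1+\alpha}$ for some $\alpha\in(0,1)$.

**(A2)** For each $k\ge1$, the law of $X_k-X_0$ has no atoms.

**(A3)** For each $\gamma>0$ there is $C_\gamma$ with the following property. Let $X'$ be an independent copy of $X$, let $n_1<\dots<n_k$ and $1\le j<k$, and let $G$ be bounded with Lipschitz constant $\ell_i$ in its $i$th variable. Then
$$\big|EG(X_{n_1},\dots,X_{n_k})-EG(X_{n_1},\dots,X_{n_j},X'_{n_{j+1}},\dots,X'_{n_k})\big|\le \frac{C_\gamma\big(\|G\|_\infty+\sum_i\ell_i\big)}{(n_{j+1}-n_j)^{\gamma}} .$$

Condition (A3) is a functional correlation bound, and it implies ergodicity. It holds for Lipschitz observables of mixing maps modelled by Young towers with exponential tails [14, Theorem 2.3].

The noise term is defined by an auxiliary problem that involves no dynamics. A *cloud* $\mathcal C$ is a finite set of points $(t_i,u_i)$ in the plane. Let $S(\mathcal C)$ be the entropy of the signs of $(u_i+\xi_i)-(u_j+\xi_j)$ over all pairs with $|t_i-t_j|<1$.

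Two points whose heights differ by $u$ are swapped with probability $\psi(u)=P(\xi_1-\xi_2>|u|)$. The function $\psi$ is Lipschitz and $O(|u|^{-4})$, so $H_2(\psi(u))=O(|u|^{-3})$. If $\mathcal C$ is split into parts $\mathcal C_k$, their sign lists are independent, and hence
$$0\le S(\mathcal C)-\sum_kS(\mathcal C_k)\le{\sum}'H_2\big(\psi(u_i-u_j)\big).\tag{2}$$
The last sum runs over compared pairs that lie in different parts.

Let $\mathcal P(\lambda,\tau,B)$ be a Poisson process of intensity $\lambda$ in $[0,\tau]\times[0,B]$, with $\tau\ge1$. Define
$$\Phi(\lambda,\tau)=\lim_{B\to\infty}\frac{E\,S(\mathcal P(\lambda,\tau,B))}{\lambda\tau B},\qquad \Phi(\lambda,\infty)=\lim_{\tau\to\infty}\Phi(\lambda,\tau),\tag{3}$$
and $\Phi(0,\tau)=0$. By the superadditivity in (2), both limits exist and are suprema.

Splitting the cloud into single points gives
$$\Phi(\lambda,\tau)\le c_g\Big(1-\frac1{2\tau}\Big)\lambda,\qquad c_g=\int_{\mathbb R}H_2(\psi(u))\,du.\tag{4}$$
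Keeping only realizations with exactly two points gives, for finite $\tau$ and any $B$,
$$\Phi(\lambda,\tau)\ge\Big(1-\frac1{2\tau}\Big)\lambda e^{-\lambda\tau B}\,\frac1B\int_0^B\!\!\int_0^BH_2(\psi(u-v))\,du\,dv .$$
Thus $\Phi>0$ for $\lambda>0$, and (4) is asymptotically an equality as $\lambda\to0$, for every $\tau\in[1,\infty]$.

## 3. The two-length approach with noise

Assumptions (A1)–(A3) are in force throughout.

**Theorem 1 (scaling law).** *Let $h_{KS}<\infty$. As $w\to\infty$ and $\sigma\to0$ in any manner, and uniformly in $L\ge w$,*
$$\boxed{\ \frac{H_p(w,L)}{L}=h_{KS}+\int\rho(x)\,\Phi\big(w\sigma\rho(x),\,L/w\big)\,dx+o(1).\ }\tag{5}$$
*The same formula holds for $h_p(w)$, with $L/w$ replaced by $\infty$. The function $\Phi$ is continuous on $[0,\infty)\times[1,\infty]$ and satisfies*
$$\Phi(\lambda,\tau)=\log\lambda+\mathfrak h(g)-\kappa(\tau)+o(1)\qquad(\lambda\to\infty),\tag{6}$$
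*where $\kappa$ is continuous on $[1,\infty]$ and does not depend on $g$.*

The argument $w\sigma\rho(x)$ is the mean number of points in a window that fall in an interval of length $\sigma$ at level $x$. In the limit of Theorem 1, both $h_p(w)$ and $H_p(w,w)/w$ converge to $h_{KS}$ **if and only if $w\sigma\to0$**. If $\rho\in L^2$, the noise term starts as
$$c_g\Big(1-\frac{w}{2L}\Big)\,w\sigma\int\rho^2 .$$
For large $w\sigma$ it equals $\log(w\sigma)+\mathfrak h(g)-\mathfrak h(\rho)-\kappa(L/w)+o(1)$. Subtracting the noise term recovers $h_{KS}$ in every regime, including those where $H_p/L$ diverges.

The same function $\kappa$ governs noise of fixed amplitude.

**Theorem 2 (finite noise).** *Fix $\sigma>0$ and let $\mathcal R=\mathfrak h(Y_0)-\lim_n\mathfrak h(Y_1,\dots,Y_n)/n$. As $w\to\infty$, uniformly in $L\ge w$,*
$$\frac{H_p(w,L)}{L}=\log w-\kappa(L/w)-\mathcal R+o(1).\tag{7}$$
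*Moreover, $\kappa(1)=1$ and $0.06<\kappa(\infty)\le1-\log2$.*

Finally, we compare the two increments at the same resolution.

**Theorem 3 (advantage of two lengths).**

*(i) In the setting of Theorem 1, let $w\sigma\to s\in(0,\infty)$. There is $c>0$ such that, for all large $w$ and all $L\ge3w$,*
$$h_{KS}<\Delta H_p(w,L)<\delta H_p(w+1)-c .$$

*(ii) If $w\sigma\to\infty$, in the setting of either Theorem 1 or Theorem 2, then*
$$\liminf\,[\delta H_p(w+1)-h_p(w)]\ge\kappa(\infty).$$

The proofs start from the exact decomposition
$$H_p(w,L)=J+N,\qquad J=I(\Pi;X),\qquad N=H(\Pi\mid X).$$
From now on, limits are taken along sequences $(w,L,\sigma)$ with $w\to\infty$, $L\ge w$ and $\sigma$ bounded. Constants $C$ do not depend on these three parameters. Inside entropies, sequences are restricted to the times $1,\dots,L$.

## 4. The deterministic contribution

We use two elementary facts. First, every integer random variable $K$ satisfies
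$$H(K)\le7\sqrt{P(K\ne0)}\;\big\|\log(2+|K|)\big\|_2 .\tag{8}$$
Indeed, $\sum_{k\ne0}(4k^2)^{-1}<1$ gives $H(K)\le H_2(\eta)+E[\log(4K^2);K\ne0]$, where $\eta=P(K\neq0)$. Now use $H_2(\eta)\le2\sqrt\eta$ and the Cauchy–Schwarz inequality.

Second, $\mathfrak h$ is continuous under $L^1$ convergence of densities that are bounded in $L^{1+\alpha}$ and have bounded second moments. This follows from $|f\log f|\le C(f^{1/2}+f^{1+\alpha/2})$ and Vitali's theorem.

**Lemma 1.** *Let $V_n=\lfloor Y_n/\varepsilon\rfloor$ with $\varepsilon\le1$. Then*

*(a) $H(V\mid\Pi)\le CL(w\varepsilon)^{-1/2}$;*

*(b) $I(X;Y\mid V)\le L\chi$, where $\chi\to0$ as $\varepsilon/\sigma\to0$.*

*Proof.* (a) Cover $\{1,\dots,L\}$ by at most $2L/w$ windows of length $w$. Within a window $\Pi$ gives the full order, so $V$ is determined by the number of points in each cell. Cell $j$ has mean occupation $m=wp_j$, where $p_j=P(V_0=j)$. The entropy of its occupation number is therefore at most
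$$\log(1+m)+m\log(1+1/m)\le2\sqrt m .$$
The Cauchy–Schwarz inequality with weights $1+j^2\varepsilon^2$ gives $\sum_j\sqrt{p_j}\le C\varepsilon^{-1/2}$, and (a) follows.

(b) We have $\mathfrak h(Y\mid V)\le L\log\varepsilon$ and $\mathfrak h(Y\mid V,X)=L[\mathfrak h(\sigma\xi_0)-H(V_0\mid X_0)]$. So we may take
$$\chi=H(V_0\mid X_0)+\log(\varepsilon/\sigma)-\mathfrak h(g).$$
Given $X_0$, the first two terms are the differential entropy of $g$ averaged over a grid of mesh $\varepsilon/\sigma$. These averages tend to $g$ in $L^1$, uniformly in the position of the grid. ∎

**Proposition 1.** *Let $h_{KS}<\infty$ and $\sigma\to0$. Then $\liminf J/L\ge h_{KS}$. If also $\liminf w\sigma>0$, then $J/L\to h_{KS}$.*

*Proof.* The lower bound uses the reconstruction of values from ranks, as in Ref. [3]. Let $F$ be the distribution function of $X_0$, and let $U_n=\lfloor2^kF(X_n)\rfloor$. The entropy rate of $U$ increases to $h_{KS}$ as $k\to\infty$.

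Each time $n\le L$ lies in a window of length $w$ contained in $\{1,\dots,L\}$. If $\hat F$ is the empirical distribution function of $Y$ in that window, then $\Pi$ determines $\hat F(Y_n)$. By the ergodic theorem and $\sigma\to0$, both $\sup|\hat F-F|$ and $F(Y_n)-F(X_n)$ tend to zero in probability. So $U_n$ can be guessed from $\Pi$ with an error probability that tends to zero uniformly in $n$. Fano's inequality gives $J\ge H(U)-o(L)$, which proves the lower bound.

For the upper bound, take $\varepsilon=\theta\sigma$ with $\theta$ small and fixed. Put $v(n)=H(V_1,\dots,V_n)/n$. Lemma 1(b) gives
$$J/L\le I(X;Y)/L\le v(L)-H(V_0\mid X_0)+\chi .$$
Moreover $v(\infty)\le h_{KS}+H(V_0\mid U_0)$, and $H(V_0\mid U_0)\to H(V_0\mid X_0)$ as $k\to\infty$. It therefore suffices to show that $v(L)-v(\infty)\to0$.

Let $n\ge w$ and $q=\lceil\sqrt n\rceil$. Consider the blocks $(V_1,\dots,V_{n-q})$ and $(V_{n+1},\dots,V_{2n})$. Given $X$, the probability of any event concerning them is Lipschitz in each $X_i$, with constant $C/\sigma\le Cn$, because $g$ has bounded variation. By (A3) with $\gamma=8$, their joint law is within $Cn^{-2}$ of the product law in total variation.

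Couple the two laws optimally and apply (8) to the difference in each coordinate. The two joint entropies then differ by at most $C\log n$. Since also $H(V_0)\le C\log n$,
$$2n\,v(2n)\ge2n\,v(n)-Cq\log n .$$
Summing over $n=L,2L,4L,\dots$ gives $v(L)-v(\infty)\le CL^{-1/2}\log L$. Finally, let $\theta\to0$. ∎

## 5. The stochastic contribution

We need a slightly larger class of signals. Call $Z_n=X_n+e_n$ *admissible* if the $e_n$ are i.i.d. and independent of $X$, with a law that may depend on $w$ and converges weakly. The choice $e=0$ is allowed.

Averaging $G$ over $e$ shows that $Z$ satisfies (A3) with the same constants. Its density $\rho_w$ satisfies $\|\rho_w\|_{1+\alpha}\le\|\rho\|_{1+\alpha}$, and it converges in $L^1$ to a density $\rho_*$.

In Lemmas 2–4 and Proposition 2, $Z$ is admissible, $Y=Z+\sigma\xi$, and $w\sigma\to s\in(0,\infty)$.

The first two lemmas show that near a typical level the signal looks like a Poisson cloud. They adapt standard arguments on recurrence for observations [15] and on rare events [16].

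**Lemma 2.** *For some $\beta\in(0,1/2)$,*
$$\sum_{1\le k\le w^\beta}P(|Z_k-Z_0|\le w^{-1/2})\to0 .$$

*Proof.* Let $Q_k(r)=\sup_yP(|X_k-X_0-y|\le r)$. The $k$th term is at most $Q_k(w^{-1/2})$, which tends to zero by (A2). Applying (A3) to a Lipschitz bump function, and then (A1), gives
$$Q_k(r)\le Cr^{\alpha/(1+\alpha)}+CC_\gamma k^{-\gamma}/r\qquad(r\le1).$$
With $c=2(1+\alpha)/\alpha$ and $\gamma=c+2$, we get $Q_k(k^{-c})\le Ck^{-2}$. Take $\beta=1/(2c)$. Then $w^{-1/2}\le k^{-c}$ throughout the sum, and dominated convergence applies. ∎

**Lemma 3.** *Every subsequence has a further subsequence along which, for almost every $x$, the point process*
$$\mathcal C_x=\{(n/w,(Z_n-x)/\sigma):n\in\mathbb Z\}$$
*converges in law to a planar Poisson process of intensity $s\rho_*(x)$.*

*Proof.* For each integer $K$, consider
$$\int_{-K}^K|\rho_w(x+\sigma u)-\rho_*(x)|\,du\qquad\text{and}\qquad w\sum_{1\le k\le w^\beta}P\big(|Z_0-x|\le K\sigma,\ |Z_k-x|\le K\sigma\big).$$
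Both tend to zero in $L^1(dx)$, the second by Lemma 2. Along a subsequence they tend to zero for all $K$ and almost every $x$. Fix such an $x$.

Let $f\ge0$ be Lipschitz with compact support, and put $a_n=1-\exp[-f(n/w,(Z_n-x)/\sigma)]$. Only $O(w)$ indices contribute. Also $Ea_n=O(1/w)$ and
$$\sum_nEa_n\to\Lambda:=s\rho_*(x)\iint(1-e^{-f}).$$
Group the indices into blocks of length $\lfloor w^\beta\rfloor$, separated by gaps of length $\lfloor w^{\beta/2}\rfloor$. Dropping the gaps changes $E\prod(1-a_n)$ by $o(1)$. By (A3), the remaining expectation factorizes over the blocks with total error $O(w^{3-\beta\gamma/2})$, which is $o(1)$ for large $\gamma$.

Within a block, $E\prod(1-a_n)$ differs from $1-\sum Ea_n$ by at most $\sum_{m<n}Ea_ma_n$. These errors add up to $o(1)$ by the choice of $x$. Hence $E\prod(1-a_n)\to e^{-\Lambda}$, which is convergence of the Laplace functionals. ∎

Next we control the number of swaps. Let $D_n$ be the number of times $m$ with $|m-n|<w$ and $(Y_m-Y_n)(Z_m-Z_n)<0$.

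**Lemma 4.** $\limsup ED_0^\alpha\le Cs^\alpha$, *with $C$ independent of $s$.*

*Proof.* Put $M(x)=2w\,E\psi((x-Z_0)/\sigma)$ and fix $\eta\in(0,1)$. According as $D_0\le\eta+M(Z_0)$ or not,
$$D_0^\alpha\le(\eta+M(Z_0))^\alpha+D_0\,(\eta+M(Z_0))^{\alpha-1}.$$
The mean of the last term is $\sum_{0<|k|<w}EG(Z_0,Z_k)$, where
$$G(x,y)=\psi((x-y)/\sigma)\,(\eta+M(x))^{\alpha-1}.$$
The lags $|k|\le w^\beta$ contribute $o(1)$, by Lemma 2 and $\psi(w^{-1/2}/\sigma)=O(w^{-2})$.

The Lipschitz constants of $G$ are $O(w^2)$. For the other lags, (A3) therefore lets us replace $Z_k$ by an independent copy, with total error $o(1)$. Their contribution is then at most $E(\eta+M(Z_0))^\alpha$.

Finally, $M$ is $2w\sigma\|\psi\|_1$ times the convolution of $\rho_w$ with a probability density. The inequalities of Hölder and Young give $EM(Z_0)^\alpha\le C(w\sigma)^\alpha\|\rho\|_{1+\alpha}^{1+\alpha}$. Let $\eta\to0$. ∎

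A small set of exceptional times can now be encoded cheaply.

**Lemma 5.** *Let $Y$ and $Z$ be any random sequences without ties whose swap counts satisfy $ED_n^\alpha\le C$. Let $\mathcal E\subset\{1,\dots,L\}$ be a random set with $E|\mathcal E|=\eta L$. There is a discrete variable $\Xi$, with $H(\Xi)\le C'L\sqrt\eta$, that determines $\mathcal E$. Together with $Z$ and the comparisons in $\Pi(Y)$ between times outside $\mathcal E$, it determines all of $\Pi(Y)$.*

*Proof.* For $n\in\mathcal E$, count the times $m\in(n-w,n)$ with $Y_m<Y_n$, and subtract the same count for $Z$. Call the result $K_n^-$. Define $K_n^+$ in the same way, using the times $m\in(n,n+w)$ outside $\mathcal E$. Only times in $\{1,\dots,L\}$ are counted. For $n\notin\mathcal E$, set $K_n^\pm=0$.

Let $\Xi=(1_{n\in\mathcal E},K_n^-,K_n^+)_{n\le L}$. Since $|K_n^\pm|\le D_n$, inequality (8) and the concavity of the square root bound $H(\Xi)$ as claimed.

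To decode, take $n\in\mathcal E$. The order of its non-exceptional successors within distance less than $w$ is known, so $K_n^+$ places $Y_n$ among them. This settles every comparison whose later time is outside $\mathcal E$. Now go through $\mathcal E$ in increasing order. At each step the order of the predecessors is already known, and $K_n^-$ places $Y_n$ among them. ∎

**Proposition 2.** *If $L/w\to\tau\in[1,\infty]$, then*
$$\frac{H(\Pi(Y)\mid Z)}{L}\to\int\rho_*\,\Phi(s\rho_*,\tau)\,dx .$$

*Proof.* The conditional entropy is the mean of $S$ for the cloud $\{(n/w,Z_n/\sigma):1\le n\le L\}$. We cut this cloud into boxes.

If $\tau<\infty$, put $t=\tau$ and use one time block, of length $\ell=L$. If $\tau=\infty$, fix a large $t$ and use blocks of length $\ell=\lfloor tw\rfloor$. The leftover times are then a vanishing fraction. Cut the axis of values into slabs of height $B\sigma$, with an independent uniform offset on which we also condition.

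Fix an integer $A$, and let $F(\mathcal C)$ be either $S(\mathcal C)1_{|\mathcal C|\le A}$ or $|\mathcal C|1_{|\mathcal C|\le A}$. For one time block,
$$\frac1\ell\,E\sum_{\rm boxes}F=\frac1{\ell B\sigma}\int EF\big(\mathcal C_x\cap(0,\ell/w]\times[0,B)\big)\,dx\ \longrightarrow\ \int\rho_*\,\frac{EF(\mathcal P(s\rho_*,t,B))}{s\rho_*\,tB}\,dx.\tag{9}$$
To justify the limit, note that $F$ is bounded and is continuous at almost every Poisson configuration. Lemma 3 then gives convergence for almost every $x$ along subsequences. Moreover $F\le C|\mathcal C|$, and the mean number of points in the box converges in $L^1(dx)$. The generalized dominated convergence theorem applies.

For the lower bound, use the first inequality in (2) and then (9). Let $A\to\infty$, then $B\to\infty$ and, if $\tau=\infty$, $t\to\infty$, using Fatou's lemma.

For the upper bound, call a time $n$ exceptional in any of the following cases:

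- $Y_n$ and $Z_n$ lie in different slabs.
- Its box contains more than $A$ points.
- $\tau=\infty$, and $n$ is left over or is among the last $w$ times of its block.

The first case has probability at most $E|\xi_0|/B$. By (9), the limiting fraction of the second tends to zero as $A\to\infty$. The limiting fraction of the third is $1/t$.

Two non-exceptional times at distance less than $w$ lie in the same block. Either they share a box with at most $A$ points, or their order is given by their slabs. Lemmas 4 and 5 therefore give
$$H(\Pi\mid Z)\le E\sum_{\rm boxes}S\,1_{|\mathcal C|\le A}+CL\sqrt\eta ,$$
where $\eta$ is the mean fraction of exceptional times. The limits in (3) are suprema, so (9) bounds the first term by $L\int\rho_*\Phi(s\rho_*,\tau)+o(L)$. The same order of limits as before makes $\eta$ arbitrarily small. ∎

We return to $Y=X+\sigma\xi$. When $w\sigma\to\infty$, the idea is to reveal most of the noise, so that what remains falls under Proposition 2.

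**Proposition 3.** *There is a function $\kappa$ on $[1,\infty]$, independent of $X$ and $g$, with the following property. Let $w\sigma\to\infty$, $\sigma\to\sigma_*$ and $L/w\to\tau$, and let $\rho_*$ be the density of $X_0+\sigma_*\xi_0$. Then*
$$N/L-\log(w\sigma)\to\mathfrak h(g)-\mathfrak h(\rho_*)-\kappa(\tau).$$

*Proof.* Let $\varphi$ be the standard Gaussian density and $\Phi_\varphi$ the corresponding function (3). Fix $\lambda\ge1$ and put $r=\lambda/w$. Let $Z=Y+r\zeta$, where $\zeta$ is an independent i.i.d. sequence with density $\varphi$. Both $Y$ and $Z$ are admissible, with limiting density $\rho_*$. Since $\Pi$ is a function of $Y$,
$$N=H(\Pi\mid Z,X)+I(Y;Z\mid X)-I(Y;Z\mid\Pi,X).\tag{10}$$

*First term.* For each $n$ independently, couple the law of $Y_n$ given $(X_n,Z_n)$ optimally with a Gaussian variable $Y'_n$ of mean $Z_n$ and variance $r^2$. Then $Y'=Z+r\zeta'$, where $\zeta'$ is i.i.d. Gaussian and independent of $(X,Z)$. With subscripts denoting rescaled densities,
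$$P(Y_n\ne Y_n')=\frac12\iint\varphi_r(z-y)\,\big|g_\sigma(y)-(g_\sigma*\varphi_r)(z)\big|\,dy\,dz\le\frac{Cr}{\sigma}\to0 .$$
Lemma 4 bounds the swap counts between $Y$ and $Z=Y+r\zeta$, and those between $Z$ and $Y'=Z+r\zeta'$. Apply Lemma 5 to $Y$ and to $Y'$, with $\mathcal E=\{n:Y_n\ne Y_n'\}$. Then Proposition 2 gives
$$H(\Pi\mid Z,X)=H(\Pi(Y')\mid Z)+o(L)=L\int\rho_*\Phi_\varphi(\lambda\rho_*,\tau)+o(L).$$

*Second term.* It equals
$$L\,[\mathfrak h(\sigma\xi_0+r\zeta_0)-\mathfrak h(r\zeta_0)]=L\,[\log(w\sigma/\lambda)+\mathfrak h(g)-\mathfrak h(\varphi)+o(1)].$$

*Third term.* It is nonnegative and at most $H(V\mid\Pi)+I(Y;Z\mid V,\Pi,X)$, with $V$ as in Lemma 1. The latter information is at most $L\varepsilon^2/(2r^2)$. This is because it is bounded by the mean relative entropy between Gaussians of covariance $r^2\,\mathrm{Id}$ centred at $Y$ and at $\varepsilon V$. With $\varepsilon=\lambda^{4/5}/w$, Lemma 1(a) bounds the third term by $CL\lambda^{-2/5}$.

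Define $k(\lambda,\tau)=\log\lambda+\mathfrak h(\varphi)-\Phi_\varphi(\lambda,\tau)$. Then (10) becomes
$$\limsup\Big|\frac NL-\log(w\sigma)-\mathfrak h(g)+\mathfrak h(\rho_*)+\int\rho_*\,k(\lambda\rho_*,\tau)\Big|\le C\lambda^{-2/5}.\tag{11}$$
First take $X$ i.i.d. uniform on $[0,1]$ and $\sigma_*=0$. The integral in (11) is then $k(\lambda,\tau)$, and the other terms inside the absolute value do not involve $\lambda$. Hence $k(\lambda,\tau)$ is Cauchy as $\lambda\to\infty$ and is bounded on $\lambda\ge1$. Call its limit $\kappa(\tau)$.

For general $X$, this bound and (4) give $|k(\lambda\rho_*,\tau)|\le C+|\log\rho_*|$ for $\lambda\ge1$. The right side is integrable against $\rho_*$. Let $\lambda\to\infty$ in (11) and use dominated convergence. ∎

## 6. The scaling law and its constants

**Proof of Theorem 1.** We begin with the properties of $\Phi$. Take the i.i.d. uniform signal and $\sigma\to0$. By Propositions 2 and 3, $N/L-\log(1+w\sigma)$ converges along *every* sequence with $(w\sigma,L/w)\to(s,\tau)$ and $s>0$. The limit is $\Phi(s,\tau)-\log(1+s)$ for $s<\infty$, and $\mathfrak h(g)-\kappa(\tau)$ for $s=\infty$.

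A diagonal argument shows that this limit is continuous in $(s,\tau)$. By (4), it extends continuously to $s=0$, and so it is bounded on the compact set $[0,\infty]\times[1,\infty]$. This proves (6) and the continuity statements.

Put $\Psi(s,\tau)=\int\rho\,\Phi(s\rho,\tau)$. By dominated convergence, $\Psi$ is continuous, and
$$\Psi(s,\tau')-\log s\to\mathfrak h(g)-\mathfrak h(\rho)-\kappa(\tau)\qquad\text{as }(s,\tau')\to(\infty,\tau).$$

It now suffices to prove (5) along sequences with $w\sigma\to s\in[0,\infty]$ and $L/w\to\tau$. For $s>0$, add Proposition 1 to Proposition 2 or 3.

For $s=0$, the lower bound follows from $H_p\ge J$. For the upper bound, compare with the amplitude $\sigma'=s'/w\ge\sigma$, where $s'\in(0,1)$ is fixed and the same $\xi$ is used. Each difference $Y_m-Y_n$ is affine in the amplitude. So a pair ordered differently at $\sigma$ and $\sigma'$ is also ordered differently at $0$ and $\sigma'$.

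The ranks of $Y_n$ among its predecessors in the window, at the two amplitudes, thus differ by at most the swap count $D_n$ at $\sigma'$. These ranks determine $\Pi$. By (8) and Lemma 4,
$$\limsup H_p/L\le h_{KS}+\Psi(s',\tau)+Cs'^{\,\alpha/2}.$$
Let $s'\to0$. Finally, the formula for $h_p(w)$ follows from the uniformity in $L$. ∎

**Proof of Theorem 2.** Take $\varepsilon=w^{-1/2}$ in Lemma 1. Then
$$0\le I(X;Y)-J=I(X;Y\mid\Pi)\le H(V\mid\Pi)+I(X;Y\mid V)=o(L).$$
Also $I(X;Y)=\mathfrak h(Y_1,\dots,Y_L)-L\,\mathfrak h(\sigma\xi_0)$. Adding Proposition 3 gives (7).

To estimate $\kappa$, take $X$ i.i.d. uniform, so that $Y$ is i.i.d. and $\mathcal R=0$. Since $H_p(w,w)=\log w!$, we get $\kappa(1)=1$.

*Upper bound.* We use the counting of exposed pieces in a heap, familiar from Ref. [17]. We have $H_p=\log L!-H(\text{full order}\mid\Pi)$. Reveal the times in order of increasing value. The next time must have a smaller value than all unrevealed times at distance less than $w$ from it, and $\Pi$ identifies these candidates.

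Let $d_n=\#\{1\le m\le L:|m-n|<w\}$. By exchangeability, time $n$ is a candidate at a given step with probability at most $1/d_n$. Jensen's inequality gives
$$H(\text{full order}\mid\Pi)\le L\log\sum_n\frac1{d_n} .$$
The sum is at most $L/(2w-1)+2$, whence $\kappa(\infty)\le1-\log2$. For $L/w\to\tau\in[1,2]$, the sum tends to $2\log\tau+2/\tau-1=1+O((\tau-1)^2)$. Therefore
$$\tau\kappa(\tau)\le\tau(1-\log\tau)+O((\tau-1)^2)=1+O((\tau-1)^2).\tag{12}$$

*Lower bound.* Transform the $Y_n$ monotonically to uniform variables. The rate $h_p(w)$ is the entropy, given all earlier comparisons, of the gap in which $Y_0$ falls among the $w$ gaps formed by $Y_{-1},\dots,Y_{-w+1}$.

Call a gap with endpoints $Y_{-i},Y_{-j}$ *marked* if it contains some $Y_{-k}$ with $w\le k<w+\min(i,j)$. These values have been compared with both endpoints, so the marks are known. The two extreme gaps are left unmarked.

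The indices $i,j$ are independent of the gap lengths, and $m=\min(i,j)/w$ has limiting density $2(1-m)$. The length of a gap, multiplied by $w$, has limiting density $e^{-y}$ for a uniformly chosen gap and $ye^{-y}$ for the gap containing $Y_0$. The respective probabilities of being unmarked tend to
$$p=\int_0^1\frac{2(1-m)}{1+m}\,dm=4\log2-2,\qquad p^*=\int_0^1\frac{2(1-m)}{(1+m)^2}\,dm=2-2\log2 .$$
Predict the gap using weights $p^*/p$ for unmarked gaps and $(1-p^*)/(1-p)$ for marked ones. The mean total weight is $w(1+o(1))$. The inequalities of Gibbs and Jensen give
$$\kappa(\infty)\ge p^*\log\frac{p^*}{p}+(1-p^*)\log\frac{1-p^*}{1-p}>0.06 .\qquad∎$$

**Proof of Theorem 3.** (i) The first inequality follows from (1) and $\Psi(s,\infty)>0$. For the second, (1) gives, for $L\ge3w$,
$$\delta H_p(w+1)-\Delta H_p(w,L)\ge\frac{2H_p(w,2w)-H_p(w,w)-H_p(w,3w)}{w}.$$
By (5), the right side tends to $\int\rho\,\Gamma(s\rho)$, where
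$$\Gamma(\lambda)=4\Phi(\lambda,2)-\Phi(\lambda,1)-3\Phi(\lambda,3).$$
We show that $\Gamma(\lambda)>0$ for every $\lambda>0$.

For a cloud with times in $[0,3]$, let a subscript denote restriction to a time interval, and put
$$W=S_{[0,2]}+S_{[1,3]}-S_{[1,2]}-S_{[0,3]} .$$
This is the mutual information between the sign lists on $[0,2]$ and $[1,3]$, given the list on $[1,2]$. So $W\ge0$ for every cloud. Also $\Gamma(\lambda)=\lim_B EW(\mathcal P(\lambda,3,B))/(\lambda B)$.

Consider a triple of points with times in $[0.8,0.9]$, $[1.45,1.55]$ and $[2.1,2.2]$. If their heights coincide, then $W=\log2-H_2(1/3)>0$. By continuity, $W\ge c_0>0$ when their heights lie within some $b_0>0$ of one another.

Cut $[0,B]$ into slabs of height $2\Lambda+b_0$. Call a slab good if it contains only such a triple, located in its central band of height $b_0$. A slab is good with some probability $\pi_\Lambda>0$. Split the cloud into these triples and the groups of points that they separate.

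Any pair of points in different parts straddles an empty band of height $\Lambda$ in a good slab. Conditionally on a slab being good, the pairs straddling its bands contribute to the sum in (2) a mean of at most
$$C_\lambda\int_\Lambda^\infty(1+u)H_2(\psi(u))\,du\le C'_\lambda/\Lambda .$$
Apply (2) to the four terms of $W$, and use $W\ge0$ on the parts that are not triples. This gives
$$\lambda\Gamma(\lambda)\ge\frac{\pi_\Lambda\,(c_0-2C'_\lambda/\Lambda)}{2\Lambda+b_0},$$
which is positive for large $\Lambda$.

(ii) In both settings, $H_p(w,L)/L=m(w,\sigma)-\kappa(L/w)+o(1)$ uniformly, with $m$ independent of $L$. By (1), $\delta H_p(w+1)$ is at least the mean increment between $L=w$ and $L=\lfloor\tau w\rfloor$, for any fixed $\tau>1$. Hence
$$\liminf\,[\delta H_p(w+1)-h_p(w)]\ge\kappa(\infty)-\frac{\tau\kappa(\tau)-1}{\tau-1}.$$
Let $\tau\downarrow1$ and use (12). ∎

## 7. The Hénon map and other models

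Let $T(x,y)=(1-ax^2+y,\,bx)$ at Benedicks–Carleson parameters, which form a set of positive measure. We use the following results [18,19]:

- $T$ has a mixing SRB measure $\mu$ and is modelled by a Young tower with exponential tails.
- Accordingly, $\mu=\sum_{j\ge0}T^j_*\nu_j$, where $\nu_j$ is the base measure restricted to return times larger than $j$. Its mass is at most $Cq^j$, with $q<1$.
- The base measure has uniformly bounded conditional densities on unstable curves. These curves have uniformly bounded length and uniformly Lipschitz tangents.

**Proposition 4.** *For almost every $\theta$, the observable $f_\theta(x,y)=x\cos\theta+y\sin\theta$ yields a signal $X_n=f_\theta\circ T^n$ that satisfies (A1)–(A3). Its entropy $h_{KS}$ is the positive Lyapunov exponent.*

*Proof.* Condition (A3) follows from Ref. [14].

For (A2), note that $f_\theta\circ T^k-f_\theta$ is a polynomial of degree $2^k$ when $\cos\theta\ne0$. So it suffices to show that $\mu$ gives no mass to algebraic curves. Suppose an irreducible curve had positive mass. Since $\mu$ has no atoms, recurrence would make the curve meet one of its iterates in infinitely many points. It would then be invariant under a power of $T$, and Hénon maps have no such algebraic curves [20, Proposition 4.2].

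For (A1), parametrize an unstable curve by arclength $v$, and let $u(v)$ be the value of $f_\theta\circ T^j$ along it. For a constant $M$, the derivative $u'$ is Lipschitz with constant $CM^j$. It also satisfies $|u'(v)|\ge M^{-j}|\cos(\theta-\theta_j(v))|$, where $\theta_j$ is the direction of the image curve. In particular, $\{u'=0\}$ carries no mass for almost every $\theta$.

Split $\nu_j$ into the classes $2^{-i}<|u'|\le2^{1-i}$ for $i\ge1$, and $|u'|>1$ for $i=0$. Cut each curve into $CM^j2^i$ arcs on which $u'$ varies by less than $2^{-i}$. The function $u$ is injective on every arc that meets class $i$. The image of this class therefore has a density $\rho_{ji}$ with
$$\|\rho_{ji}\|_\infty\le CM^j4^i,\qquad\int\|\rho_{ji}\|_1\,d\theta\le Cq^j\min(1,M^j2^{-i}).$$
Choose $\eta\in(0,1)$ with $qM^\eta<1$. Interpolation gives
$$\int\|\rho_{ji}\|_p\,d\theta\le C\,(M^j4^i)^{1-1/p}\big[(qM^\eta)^j\,2^{-\eta i}\big]^{1/p}.$$
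This is summable over $i$ and $j$ when $p>1$ is close enough to $1$. Thus $\rho\in L^p$ for almost every $\theta$.

Finally, $(X_0,X_1)$ determines $(x,y)$ up to two choices, so the signal has the same entropy as $T$. By Pesin's formula for SRB measures [21], this is the positive exponent. ∎

Two simpler examples are also covered.

For the logistic map $x\mapsto4x(1-x)$, write $X_n=\sin^2(\pi2^nU)$ with $U$ uniform. The arcsine density satisfies (A1), and $X_k-X_0$ is a nonconstant polynomial in $X_0$. The values before a gap of length $q$ are fixed, up to $O(2^{-q})$, by binary digits of $U$ on which the later values do not depend. This gives (A3).

For several positive exponents, take a hyperbolic automorphism $A$ of $\mathbb T^d$ with irreducible characteristic polynomial, and $X_n=\cos2\pi(A^nz)_1$ with $z$ uniform. The density is again an arcsine law, $X_k-X_0$ is a nonconstant trigonometric polynomial, and Refs. [14,19] give (A3). The first $d$ values determine $z$ up to finitely many choices, so the signal carries the full entropy of $A$.

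## 8. Conclusions and open problems

For rapidly mixing signals, the deterministic and stochastic contributions to the permutation entropy are asymptotically additive. The first is $h_{KS}$. The second is an average of the function $\Phi$, which depends only on the shape of the noise. The two-length method does not move the threshold $w\sigma\to0$, but beyond it the method lowers the bias by a definite amount.

The results concern exact pattern probabilities, and we give no rate for the $o(1)$ term in (5). They do not cover the classical Hénon parameters $a=1.4$, $b=0.3$, where the required ergodic properties are unproved. Nor does Proposition 4 settle any one prescribed direction $\theta$.

Several questions remain. What is the exact value of $\kappa(\infty)$? How large are the corrections to (5) at the window lengths used in practice? And which scaling function replaces $\Phi$ when the noise enters the dynamics rather than the measurement?
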